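\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\im{\mathrm{i}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\Re{\operatorname{Re}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sharp rotation threshold on the $\beta$-plane]
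{The Sharp Rotation Threshold for Global Stability of the 2D Navier--Stokes Equations on the $\beta$-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much rotation is needed to make the steadily forced Navier--Stokes equations on the periodic $\beta$-plane laminar, in the sense that one steady state attracts all solutions. In terms of the Grashof number $G$, the critical value of $\beta/\nu$ is of order $G$ for zonal forces, and of order $G(\log G)^2$ for general analytic forces with a small fixed radius of analyticity. There are corresponding sharp laws in Gevrey classes. The logarithm is due to stationary Rossby waves trapped between eastward jets, which produce multiple steady states at arbitrarily small Rossby number. For a periodic shear flow $U$, we prove that $\beta^3\ge125\|U\|_{L^\infty}\|U'''\|_{L^\infty}^2$ implies exponential stability under perturbations of any size, for every viscosity and every aspect ratio. We also show that the Rayleigh--Kuo condition $\beta>\max U''$ does not imply stability, even as the viscosity tends to zero.
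\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a viscous incompressible fluid on the $\beta$-plane, the standard local model for large-scale flow on a rotating planet. In vorticity form the equations are
\begin{equation}\label{NS}
\begin{cases}
\partial_t w+\bv\cdot\nabla w+\beta v_2=\nu\Delta w+f, \qquad (x,y)\in\TT_\alpha\times\TT,\\[2pt]
\bv=(v_1,v_2)=(\phi_y,-\phi_x),\qquad w=-\Delta\phi .
\end{cases}
\end{equation}
Here $\nu>0$ is the viscosity, $\beta\ge0$ is the gradient of the Coriolis parameter, $\TT=\RR/2\pi\ZZ$, and $\TT_\alpha=\RR/\frac{2\pi}{\alpha}\ZZ$ with $0<\alpha\le1$. The force $f$ is independent of time, and $w$ and $f$ have zero mean. A function of $y$ alone is called \emph{zonal}. For a mean-zero profile $U(y)$, the zonal force $f=\nu U'''$ sustains the shear flow
\[
\bv_E=(U(y),0),\qquad w_E=-U'(y).
\]

For $f\in L^2$, equation \eqref{NS} defines a semiflow on mean-zero $L^2$ vorticities, and this semiflow has a global attractor \cite{AW,Temam}. We call $(\nu,\beta,f)$ \emph{laminar} if the attractor is a single point. Strong rotation is known to make the flow laminar. Our aim is to find out how strong it has to be.

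\subsection{Earlier work and its relation to this paper}

\subsection*{Shear flows without rotation}
Meshalkin and Sinai \cite{MS} showed that the Kolmogorov flow $U=\sin y$ is unstable on long tori at small viscosity. On the square torus it attracts all solutions for every $\nu$, by a theorem of Marchioro \cite{Marchioro}. His proof uses the fact that $\sin y$ is a lowest eigenfunction of the Laplacian. For general profiles, Colombo, Dolce, Montalto and Ventura \cite{CDMV} proved Yudovich's prediction that sufficiently long waves grow when $\|\partial_y^{-1}U\|_{L^2}>\nu$.

\subsection*{Stabilization by rotation}
Chen, Dai, Wang and Wang \cite{CDWW} carried the long-wave analysis over to \eqref{NS}. For a wavenumber $\varepsilon$ with $\varepsilon(1+\beta)\ll\nu$, they expanded the principal eigenvalue and found that it changes sign at a critical value of $\beta/\varepsilon$. Thus rotation stabilizes the longest waves, while an intermediate band may remain unstable. Their theorem is spectral and does not treat shorter waves, so it leaves open whether the shear flow itself is stable. A formal and numerical study of the Kolmogorov flow on the $\beta$-plane is in \cite{MY}.

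For the nonlinear problem, Al-Jaboori and Wirosoetisno \cite{AW} proved, in a class of solutions with a reflection symmetry, that the flow is laminar once $\beta$ exceeds a value depending on $\nu$ and $\|f\|_{H^2}$. See \cite{Wiro} for the sphere. Their argument rests on a bound for the non-zonal enstrophy whose constant is quartic in the Grashof numbers \cite[Theorem 3]{MW}. Bounds on the number of determining modes and on the dimension of the attractor followed in \cite{MW,FKM}. The physical expectation, going back to Rhines \cite{Rhines}, is that a flow of speed $U$ is dominated by waves at wavenumbers below $\sqrt{\beta/U}$. The laminar speed is of size $f/\nu$, so this suggests a threshold $\beta\approx f/\nu$, linear in the Grashof number.

Without viscosity, the Rayleigh--Kuo condition $\beta>\max U''$ excludes unstable modes \cite{Kuo}, and Arnold's method \cite{Arnold} then gives Lyapunov stability. The finite-amplitude pseudomomentum and pseudoenergy that we use are those of McIntyre and Shepherd \cite{McS}. Shepherd \cite{Shepherd} applied the pseudomomentum to forced flows with Ekman friction. Gallay and \v{S}ver\'ak \cite{GS} combined Arnold's functional with viscosity near the Oseen vortex, and Tsang and Young \cite{TY} used a quadratic energy--enstrophy functional for a Kolmogorov flow on the $\beta$-plane with drag.

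\subsection*{Comparison with the present results}
We prove that the linear threshold is correct for zonal forces, uniformly in the aspect ratio. For general forces it is false, and we find the sharp correction in Gevrey and analytic classes. We are not aware of an earlier determination of the threshold, or of an earlier criterion for global stability of a general shear flow of \eqref{NS} that is independent of $\nu$ and $\alpha$.

Two of the mechanisms have precedents. Multiple equilibria caused by a resonance with stationary Rossby waves were found by Charney and DeVore \cite{CD} in a truncated model with topography. Viscous instability of jets that are stable for the Euler equations was observed numerically on the sphere by Sasaki, Takehiro and Yamada \cite{STY}.

\subsection{Main results and strategy}

The threshold depends on the smoothness of the force, which we measure by a weight. A \emph{weight} is a nondecreasing function $m:[0,\infty)\to[1,\infty)$ such that $m(r+r')\le m(r)m(r')$ and $\inf_r m(r)(1+r)^{-3}>0$. If $f_p$ are the Fourier coefficients of $f$, we set
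\[
\|f\|_m:=\sum_{p\in\alpha\ZZ\times\ZZ}m(|p|)\,|f_p| .
\]
Then $\|fg\|_m\le\|f\|_m\|g\|_m$. Up to a change of time scale, the sizes of the force and of the rotation enter \eqref{NS} only through the Grashof number $\|f\|_m/\nu^2$ and the ratio $\beta/\nu$. We define the \emph{critical rotation} by
\[
B_m(G):=\sup\big\{\beta/\nu\;:\;(\nu,\beta,f)\text{ is not laminar for some $f$ with }\|f\|_m\le G\nu^2\big\},
\]
and $B_m^{\rm zon}(G)$ in the same way with $f$ zonal.

\subsection*{Notation}
The average over the torus is $\av{g}$, and $\|g\|:=\av{|g|^2}^{1/2}$. The average in $x$ is $\bar g(y)$, and $\tilde g:=g-\bar g$. For a mean-zero vorticity $\omega$ we write $\psi=(-\Delta)^{-1}\omega$ and $\bu=(u_1,u_2)=(\psi_y,-\psi_x)$. The constants $c$, $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$ and $m$ unless we say otherwise.

\begin{Theorem}\label{thm:main}
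There are absolute constants $\sigma_0,s_0>0$ such that the following hold for every $\alpha\in(0,1]$ and all sufficiently large $G$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \emph{(Zonal forces)} For every weight $m$,
\[
B_m^{\rm zon}(G)\asymp G .
\]
\item \emph{(Gevrey and analytic forces)} Let $m(r)=\exp(\sigma r^\gamma)$, where either $0<\gamma<1$ and $\sigma>0$, or $\gamma=1$ and $0<\sigma\le\sigma_0$. Then
\[
B_m(G)\asymp G\,(\log G)^{2/\gamma}.
\]
For $\gamma=1$ the upper bound holds for every $\sigma>0$.
\item \emph{(Finite smoothness)} Let $m(r)=(1+r)^s$ with $s\ge3$. Then
\[
G^{1+\frac1{s+s_0}}\lesssim B_m(G)\lesssim G^{1+\frac2s}.
\]
\end{enumerate}
When $\beta/\nu$ exceeds the upper bounds, with suitable constants, the steady state $w_s$ satisfies $\|w(t)-w_s\|\le2e^{-c\nu t}\|w(0)-w_s\|$ for every solution $w$. The lower bounds in \emph{(ii)} and \emph{(iii)} come from trigonometric polynomial forces that have at least two steady states.
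\end{Theorem}

For shear flows there is an explicit criterion that involves neither $\nu$ nor $\alpha$.

\begin{Theorem}\label{thm:shear}
Let $U\in C^3(\TT)$ be nonzero with zero mean, let $f=\nu U'''$, and assume that
\begin{equation}\label{criterion}
\beta^3\ge125\,\|U\|_{L^\infty}\|U'''\|_{L^\infty}^2 .
\end{equation}
Put $\ell^2=3\|U\|_{L^\infty}/\beta$. Then, for every $\nu>0$, every $\alpha\in(0,1]$ and every solution of \eqref{NS} with $w(0)\in L^2$, the perturbation $\omega=w-w_E$ satisfies
\begin{equation}\label{decay}
\|\bu(t)\|^2+\ell^2\|\omega(t)\|^2\le3\,e^{-\nu\alpha^2t/40}\big(\|\bu(0)\|^2+\ell^2\|\omega(0)\|^2\big).
\end{equation}
\end{Theorem}

One might hope to replace \eqref{criterion} by the Rayleigh--Kuo condition. This fails already for $U=\sin y$, where that condition reads $\beta>1$ and \eqref{criterion} reads $\beta\ge5$.

\begin{Theorem}\label{thm:kuo}
Let $U=\sin y$ and $\sqrt3/2<\alpha<1$. There is $\beta_\alpha>1$ with the following property. For each $\beta\in[1,\beta_\alpha]$ there is $c_\beta>0$ such that, for all sufficiently small $\nu>0$, the linearization of \eqref{NS} at $w_E$ has an eigenvalue $\lambda$ with $\Re\lambda\ge c_\beta\nu$.
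\end{Theorem}

\begin{Remark}
(1) \emph{The role of the Rhines wavenumber.} With $B=\beta/\nu$, the Rhines wavenumber of the laminar flow is about $\sqrt{B/G}$. Proposition \ref{prop:upper} says that the flow is laminar if this wavenumber is large and the force has little content beyond it. Proposition \ref{prop:multi} says that the second requirement is needed. In particular, a small Rossby number $G/B$ alone does not make the flow laminar, even for analytic forces.

(2) \emph{The unstable band closes.} Under \eqref{criterion}, the band of unstable long waves found in \cite{CDWW} is empty at every viscosity, and there are no short-wave or finite-amplitude instabilities either. The proof uses the periods only through Poincar\'e's inequality. It therefore also covers perturbations of period $2\pi n$ in $y$, with $\alpha$ replaced by $\min\{\alpha,1/n\}$ in \eqref{decay}.

(3) \emph{What is not settled.} The function $B_m$ describes the worst force of a given size, and the forces in the lower bounds of (ii) and (iii) depend on $G$. We do not determine the threshold for each individual force, the exact exponent in (iii), or the lower bound for analytic forces with $\sigma>\sigma_0$. The constant in \eqref{criterion} has not been optimized.
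\end{Remark}

\subsection{Difficulties and new ideas}

\medskip
\noindent(1) \emph{Viscosity dissipates Arnold's functional at all amplitudes.} In the usual energy estimates the nonlinearity must be absorbed by viscosity, and each absorption costs a power of $G$. An exact invariant of the inviscid equation has no such cost: its derivative is $\nu$ times an expression that does not contain $\nu$. That expression need not have a sign, as Theorem \ref{thm:kuo} shows. Under \eqref{criterion} we prove that it is negative definite, by a pointwise inequality valid for perturbations of any size.

\medskip
\noindent(2) \emph{A non-zonal force breaks the conservation law.} After normalizing $\beta=1$, the argument survives as long as the steady state is within a small multiple of $\nu$ of a zonal flow. The equation for the non-zonal correction loses two derivatives, and it can be solved by iteration only below the Rhines wavenumber. We truncate there, as is done in slow manifold expansions \cite{TW}. The truncation error is the source of the logarithm.

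\medskip
\noindent(3) \emph{The truncation error reflects a real resonance.} A local minimum of an eastward flow traps a stationary Rossby wave at the Rhines wavenumber $k$, with exponentially small leakage. The forced wave changes the mean flow, and this detunes the resonance. A Lyapunov--Schmidt reduction would require inverting the linearized operator across the critical layers $U=0$, at a viscosity that may be exponentially small in $k$. We avoid this. We show that \emph{every} steady state with period $2\pi/k$ in $x$ satisfies one approximate amplitude equation, using a Casimir identity to compute the mean flow without dividing by $\nu$. If steady states were unique, they would depend continuously on the detuning, and the amplitude equation has no continuous branch of solutions.

\subsection{Outline of the paper}
Section \ref{sec:lyap} introduces the Lyapunov functionals and proves Theorem \ref{thm:shear}. Section \ref{sec:general} treats general forces. Section \ref{sec:multi} constructs the forces with multiple steady states. Section \ref{sec:final} proves Theorems \ref{thm:kuo} and \ref{thm:main}.

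\section{The Lyapunov Functionals}\label{sec:lyap}

In this section $U\in C^3(\TT)$ has zero mean and
\[
h:=\beta-U''>0 .
\]
The potential vorticity $Q(y):=\beta y-U'(y)$ is then a $C^2$ diffeomorphism of $\RR$. Its inverse $Y$ satisfies $Y(q+2\pi\beta)=Y(q)+2\pi$. To a perturbation $\omega$ we associate the displacement
\[
\xi:=Y(Q(y)+\omega)-y ,
\]
which is a function on the torus. Given $P\in C^2(\RR)$ with $P'$ periodic, we put $\Psi=P\circ Y$ and
\[
\cA_P(y,\omega):=\int_0^\omega\big[\Psi(Q(y)+s)-\Psi(Q(y))\big]\,ds,
\qquad
Z_P:=\partial_\omega\cA_P=P(y+\xi)-P(y).
\]
Both are periodic in $y$. We consider the perturbation equation with a source,
\begin{equation}\label{pert}
\partial_t\omega+U\partial_x\omega+\bu\cdot\nabla\omega+hu_2=\cS .
\end{equation}
Solutions are taken in $C_tL^2\cap L^2_tH^1$ with $\partial_t\omega,\cS\in L^2_tH^{-1}$, locally in time. This is the usual class for $L^2$ data. The chain rule below is valid in it because $\Psi'$ and $\Psi''$ are bounded.

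We first record the classical balance laws \cite{McS}.

\begin{Lemma}\label{lem:identities}
Solutions of \eqref{pert} satisfy $\av{\omega u_2}=0$ and
\begin{equation}\label{balance}
\frac{d}{dt}\av{\cA_P}=\av{Z_P\cS}-\av{P'\omega u_2},
\qquad
\frac{d}{dt}\frac{\|\bu\|^2}{2}=\av{\psi\cS}-\av{U\omega u_2}.
\end{equation}
If $\omega$ is independent of time and $\Theta\in C^2(\TT)$, then
\begin{equation}\label{casimir}
\av{\xi\,\cS}=0,\qquad \av{\Theta(y+\xi)\,\cS}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\av{\omega u_2}=\av{\Delta\psi\,\psi_x}=0$. At fixed $\omega$, $\partial_y\cA_P=hZ_P-P'\omega$. Hence
\[
(\partial_t+U\partial_x+\bu\cdot\nabla)\cA_P=Z_P(\cS-hu_2)+u_2(hZ_P-P'\omega)=Z_P\cS-P'\omega u_2,
\]
and averaging gives the first identity in \eqref{balance}. The second follows by testing \eqref{pert} with $\psi$. For steady $\omega$, the choice $P(y)=y$ gives $\av{\xi\cS}=0$. Testing \eqref{pert} with $\Theta(y)$ gives $\av{\Theta\cS}=-\av{\Theta'\omega u_2}$. Adding this to the first identity with $P=\Theta$ proves the rest of \eqref{casimir}.
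\end{proof}

The next lemma controls the viscous term. It contains no smallness assumption on $\omega$.

\begin{Lemma}\label{lem:diss}
Suppose that $g:=P'/h$ satisfies $0<g_0\le g\le g_1$, and put $L:=\|g'/h\|_{L^\infty}\|h\|_{L^\infty}$. Then, pointwise,
\[
\tfrac12g_0\omega^2\le\cA_P\le\tfrac12g_1\omega^2,
\qquad
|\nabla Z_P|\le g_1|\nabla\omega|+L|\omega|,
\qquad
\nabla Z_P\cdot\nabla\omega\ge g_0|\nabla\omega|^2-L|\omega||\nabla\omega| .
\]
\end{Lemma}

\begin{proof}
We have $\Psi'=g\circ Y$ and $\Psi''=(g'/h)\circ Y$. The first formula gives the bounds on $\cA_P$. Moreover,
\[
\nabla Z_P=\Psi'(Q+\omega)\nabla\omega+\big[\Psi'(Q+\omega)-\Psi'(Q)\big]\,(0,h),
\]
and the last term has length at most $L|\omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
Let $M=\|U\|_{L^\infty}$. The Landau--Kolmogorov inequalities on $\RR$ \cite{Kolmogorov} state that
\[
\|U'\|_{L^\infty}^3\le\tfrac98M^2\|U'''\|_{L^\infty},
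\qquad
\|U''\|_{L^\infty}^3\le3M\|U'''\|_{L^\infty}^2 .
\]
Together with \eqref{criterion} they give
\[
0.7\beta\le h\le1.3\beta,\qquad
\|U'\|_{L^\infty}\le0.47\sqrt{M\beta},\qquad
M\|U'''\|_{L^\infty}\le0.09\sqrt{M\beta^3}.
\]
Choose $P'=5M-U$. Then $g=(5M-U)/h$ lies between $\ell^2=3M/\beta$ and $3\ell^2$. Since $g'/h=-U'/h^2+(5M-U)U'''/h^3$,
\[
L\le1.3\Big(\frac{0.47}{0.49}+\frac{0.54}{0.343}\Big)\sqrt{\frac M\beta}\le3.3\sqrt{\frac M\beta}\le1.92\,\ell .
\]
The perturbation solves \eqref{pert} with $\cS=\nu\Delta\omega$. Let $H=\frac12\|\bu\|^2+\av{\cA_P}$. When the two identities in \eqref{balance} are added, the terms without $\cS$ combine to $-5M\av{\omega u_2}=0$. By Lemma \ref{lem:diss},
\begin{align*}
\frac{dH}{dt}=-\nu\big(\|\omega\|^2+\av{\nabla Z_P\cdot\nabla\omega}\big)
&\le-\nu\big(\|\omega\|^2+\ell^2\|\nabla\omega\|^2-1.92\,\ell\|\omega\|\|\nabla\omega\|\big)\\
&\le-\frac{\nu}{25}\big(\|\omega\|^2+\ell^2\|\nabla\omega\|^2\big).
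\end{align*}
Put $E=\|\bu\|^2+\ell^2\|\omega\|^2$, so that $\frac12E\le H\le\frac32E$. Poincar\'e's inequality gives $dH/dt\le-\nu\alpha^2E/25\le-\nu\alpha^2H/40$, and \eqref{decay} follows.
\end{proof}

\section{Global Stability for General Forces}\label{sec:general}

Let $\beta>0$. Replacing $w$ by $w/\beta$ and $t$ by $\beta t$ turns \eqref{NS} into
\begin{equation}\label{NS1}
\partial_tw+\bv\cdot\nabla w+v_2=\mu(\Delta w+F),
\qquad
\mu=\frac\nu\beta,\quad F=\frac{f}{\nu\beta}.
\end{equation}
Let $U$ be the mean-zero solution of $U'''=\bar F$, and let $h=1-U''$. For $\zeta=w+U'$, with stream function $\psi_\zeta$ and velocity $\bu_\zeta$, the equation becomes $\partial_t\zeta+\cN(\zeta)=0$, where
\begin{equation}\label{defN}
\cN(\zeta):=\partial_x(U\zeta-h\psi_\zeta)+\bu_\zeta\cdot\nabla\zeta-\mu(\Delta\zeta+\tilde F).
\end{equation}

From now on we take $P(y)=y$ and write $\cA=\cA_P$. Then $Z_P=\xi$ and $g=1/h$. By Lemma \ref{lem:diss} and Poincar\'e's inequality, there is $c_1>0$ such that, if $\|U\|_{C^3}\le c_1$, every mean-zero $\omega\in H^1$ satisfies
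\begin{equation}\label{xi}
\tfrac14\omega^2\le\cA\le\omega^2,\qquad
|\xi-\omega/h|\lesssim\omega^2,\qquad
\|\xi\|_{H^1}\lesssim\|\nabla\omega\|,\qquad
\av{\nabla\xi\cdot\nabla\omega}\ge\tfrac12\|\nabla\omega\|^2 .
\end{equation}
The second bound is Taylor's formula for $Y$. We now show that the same functional measures the distance to any state within $\cO(\mu)$ of the zonal flow.

\begin{Lemma}\label{lem:compare}
There is $c_2>0$ with the following property. Let $\|U\|_{C^3}\le c_1$, and let $\zeta_0$ be time independent with zero mean and $\|\zeta_0\|_{H^1}\le c_2\mu$. If $\partial_t\zeta+\cN(\zeta)=0$ and $\omega=\zeta-\zeta_0$, then
\[
\frac{d}{dt}\av{\cA}+\frac\mu4\|\nabla\omega\|^2\le C\|\cN(\zeta_0)\|_{H^{-1}}\|\nabla\omega\| .
\]
\end{Lemma}

\begin{proof}
The difference $\omega$ solves \eqref{pert} with
\[
\cS=\mu\Delta\omega-\bu_{\zeta_0}\cdot\nabla\omega-\bu\cdot\nabla\zeta_0-\cN(\zeta_0).
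\]
Since $H^2\subset L^\infty$, the two middle terms have $L^2$ norm at most $C\|\zeta_0\|_{H^1}\|\nabla\omega\|$. By Lemma \ref{lem:identities}, $\frac{d}{dt}\av{\cA}=\av{\xi\cS}$. The claim follows from \eqref{xi} if $c_2$ is small.
\end{proof}

\begin{Proposition}\label{prop:upper}
For every weight $m$ there is $c_3>0$ such that the following holds for all $\mu>0$. Suppose that $\|F\|_m\le\delta$, where $0<\delta\le c_3$, and that
\begin{equation}\label{rhines}
\|\tilde F\|_m\le c_3\,\mu\,m(\Lambda),\qquad\Lambda:=\frac1{2\sqrt\delta}.
\end{equation}
Then \eqref{NS1} has a steady state $w_s$ such that $\|w(t)-w_s\|\le2e^{-c\mu t}\|w(0)-w_s\|$ for all solutions $w$.
\end{Proposition}

\begin{proof}
The norms $\|U\|_m$, $\|U''\|_m$ and $\|U\|_{C^3}$ are at most $\delta$. We take $c_3\le\min\{c_1,\frac14\}$. Define $\cT\psi=U''\psi-U\Delta\psi$, so that $U\zeta-h\psi_\zeta=\cT\psi_\zeta-\psi_\zeta$. Let $\Pi$ be the Fourier projection onto $|p|\le\Lambda$. The operator $\cT\Pi$ preserves functions with zero average in $x$, and its norm with respect to $\|\cdot\|_m$ is at most $\delta(1+\Lambda^2)\le\frac12$. Hence the equation
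\[
\psi_1=\Pi\big(\cT\psi_1-\partial_x^{-1}\tilde F\big)
\]
has a solution with $\bar\psi_1=0$ and $\|\psi_1\|_m+\|\cT\psi_1\|_m\lesssim\|\tilde F\|_m$. Let $\omega_1=-\Delta\psi_1$, with velocity $\bu_1$. Since $m(r)\gtrsim(1+r)^3$, we have $\|\omega_1\|_{H^1}\lesssim\delta$. Substitution in \eqref{defN} gives
\[
\cN(\mu\omega_1)=\mu\,\partial_x(1-\Pi)\big(\cT\psi_1-\partial_x^{-1}\tilde F\big)+\mu^2\big(\bu_1\cdot\nabla\omega_1-\Delta\omega_1\big).
\]
Using $\|(1-\Pi)g\|\le\|g\|_m/m(\Lambda)$ and \eqref{rhines}, we obtain
\[
\|\cN(\mu\omega_1)\|_{H^{-1}}\lesssim\frac{\mu\|\tilde F\|_m}{m(\Lambda)}+\mu^2\delta\lesssim c_3\mu^2 .
\]

Since $\av{(\bv\cdot\nabla w+v_2)w}=0$, the Galerkin method and Brouwer's theorem provide a steady state $w_s=-U'+\zeta_s\in H^2$. For small $c_3$, Lemma \ref{lem:compare} applies with $\zeta_0=\mu\omega_1$ and $\zeta=\zeta_s$. It gives $\|\zeta_s-\mu\omega_1\|_{H^1}\lesssim c_3\mu$. After decreasing $c_3$, we therefore have $\|\zeta_s\|_{H^1}\le c_2\mu$.

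We can now apply Lemma \ref{lem:compare} again, with $\zeta_0=\zeta_s$ and an arbitrary solution $\zeta$. As $\cN(\zeta_s)=0$, it gives $\frac{d}{dt}\av{\cA}\le-\frac14\mu\alpha^2\av{\cA}$. The first bound in \eqref{xi} completes the proof.
\end{proof}

\section{Trapped Rossby Waves and Multiple Steady States}\label{sec:multi}

This section shows that a condition such as \eqref{rhines} cannot be dispensed with.

\begin{Proposition}\label{prop:multi}
There are absolute constants $N,c_0>0$ with the following property. Let $k\in\alpha\ZZ$ be sufficiently large, put $K=k^N$, and suppose that
\begin{equation}\label{range}
e^{-c_0k}\le\rho^2\le K^{-6},\qquad \rho>0,\qquad\mu=K\rho^2 .
\end{equation}
Then there is a force $F=U'''(y)+F_1(y)\cos kx$ for which \eqref{NS1} has at least two steady states. Here $U$ is a trigonometric polynomial of degree $2$ with $\|U\|_{L^\infty}\lesssim k^{-2}$, and $F_1$ is a trigonometric polynomial of degree at most $k+1$ whose coefficients have absolute sum at most $K^3\rho$.
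\end{Proposition}

Powers of $k$ will be harmless. We write $a\preceq a'$, or $a=\cO_*(a')$, if $|a|\le Ck^na'$ with $C=C(\alpha)$ and an absolute exponent $n$. None of these exponents depends on $N$. We choose $N$ larger than all of them, so that each term $\cO_*(1/K)$ below tends to zero as $k\to\infty$. We put $e_k=e^{-c_0k}$, where $c_0$ is fixed in the proof of Lemma \ref{lem:elliptic}.

\subsection{The trapped wave}

The shear flow will be a multiple of
\[
b(y)=2\cos y-\cos2y .
\]
This function is even, has zero mean, and satisfies $b(0)=1$ and $b'(y)=2\sin y\,(2\cos y-1)\ge cy$ on $[0,1]$. Define
\[
\kappa_*=\min_{0\ne\varphi\in H^1_0(-1,1)}\frac{\int_{-1}^1\big(\varphi'^2+(k^2+b''/b)\varphi^2\big)\,dy}{\int_{-1}^1\varphi^2/b\,dy},
\qquad
V=k^2+\frac{b''-\kappa_*}{b}.
\]
Let $\varphi$ be the positive minimizer with $\varphi(0)=1$, extended by zero. It is the Dirichlet ground state of $-\partial_y^2+V$ on $(-1,1)$, with eigenvalue zero.

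\begin{Lemma}\label{lem:mode}
For large $k$ the following hold.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item $k^2\le\kappa_*\le k^2+Ck$, and $ck^2y^2-Ck\le V\le Ck^2y^2+Ck$ on $[-1,1]$.
\item The second Dirichlet eigenvalue of $-\partial_y^2+V$ is at least $1$.
\item The function $\varphi$ is even, $0\le\varphi\le1$, and $\varphi\ge\frac12$ for $|y|\le ck^{-1/2}$. Each derivative of $\varphi$ on $[-1,1]$ is $\cO_*(1)$, and $\av{\varphi^2}\to0$ as $k\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\int(\varphi'^2+b''\varphi^2/b)=\int b^2((\varphi/b)')^2\ge0$ and $b\ge1$, so $\kappa_*\ge k^2$. A test function of width $k^{-1/2}$ centered at $0$ gives $\kappa_*\le k^2+Ck$. Thus $V=k^2(1-1/b)+\cO(k)$, which proves (i).

The potential $V$ is even, and $b^2V'=\kappa_*b'+b'''b-b''b'\ge ck^2y-Cy\ge0$ on $[0,1]$. A theorem of Ashbaugh and Benguria \cite{AB} states that, for a symmetric single-well potential on an interval of length $l$, the first two Dirichlet eigenvalues differ by at least $3\pi^2/l^2$. This gives (ii).

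The ground state is even. Since $\varphi''=V\varphi$ and $V$ is nondecreasing on $[0,1]$, $\varphi$ is first concave and then convex there. As $\varphi'(0)=0$ and $\varphi'(1)\le0$, it is nonincreasing. So $0\le\varphi\le1$, and the lower bound and the derivative bounds follow from the equation and (i). Finally, $\int V\varphi^2\le0$ gives $\int y^2\varphi^2\lesssim1/k$. Together with $\varphi\le1$, this implies $\av{\varphi^2}\to0$.
\end{proof}

We use the regions
\[
\Sigma=\{|y|<1\},\qquad\Sigma'=\{|y|<\tfrac34\},\qquad\Sigma_b=\{\tfrac14\le|y|\le\tfrac34\}
\]
of the torus. On $\Sigma$ we define the operator
\[
\cH=-\Delta+\frac{b''-\kappa_*}{b}.
\]
It acts on the harmonic $e^{\im jkx}$ as $-\partial_y^2+V+(j^2-1)k^2$. We call a real function a \emph{wave} if it has period $2\pi/k$ and zero average in $x$. Fix a smooth even cutoff $0\le\chi(y)\le1$, supported in $\Sigma'$ and equal to $1$ for $|y|\le\frac14$, and set
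\[
\Phi=\chi\varphi,\qquad\eta=\Phi/b,\qquad\Omega=(k^2-\partial_y^2)\Phi .
\]

\begin{Lemma}\label{lem:elliptic}
There is an absolute constant $c_0\in(0,\frac1{64}]$ such that, uniformly in $y$,
\begin{equation}\label{quasi}
(-\partial_y^2+V)\Phi=\cO_*(e_k),\qquad\Omega=(\kappa_*-b'')\eta+\cO_*(e_k).
\end{equation}
Moreover, if $\zeta\in H^1(\Sigma)$ is a wave and $A:=2\av{\zeta\Phi e^{-\im kx}}/\av{\varphi^2}$, then $A\preceq\|\zeta\|_{L^2(\Sigma)}$ and
\begin{equation}\label{elliptic}
\big\|\zeta-\Re(A\Phi e^{\im kx})\big\|_{H^1(\Sigma')}\preceq\|\cH\zeta\|_{H^{-1}(\Sigma)}+e_k\|\zeta\|_{L^2(\Sigma)} .
\end{equation}
\end{Lemma}

\begin{proof}
We begin with an Agmon estimate in the barrier $\Sigma_b$. Choose an absolute $\epsilon\in(0,\frac18]$ such that $V\ge4\epsilon^2k^2$ on $\frac18\le|y|\le1$ for large $k$, and put $c_0=\epsilon/8$. The function
\[
\vartheta(y)=\big(e^{-\epsilon k\operatorname{dist}(y,\Sigma_b)}-e_k\big)_+
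\]
is supported in $\frac18\le|y|\le\frac78$. It equals $1-e_k$ on $\Sigma_b$ and satisfies $|\vartheta'|\le\epsilon k(\vartheta+e_k)$. For a wave $\zeta$ we have $k\|\vartheta\zeta\|\le\|\nabla(\vartheta\zeta)\|$, and therefore
\begin{align*}
\av{\vartheta^2\zeta\,\cH\zeta}
&=\|\nabla(\vartheta\zeta)\|^2+\av{(V-k^2)\vartheta^2\zeta^2}-\|\vartheta'\zeta\|^2\\
&\ge2\epsilon^2\|\nabla(\vartheta\zeta)\|^2-2\epsilon^2k^2e_k^2\|\zeta\|_{L^2(\Sigma)}^2 .
\end{align*}
Since $\|\vartheta^2\zeta\|_{H^1}\preceq\|\nabla(\vartheta\zeta)\|$, it follows that
\begin{equation}\label{barrier}
\|\zeta\|_{H^1(\Sigma_b)}\preceq\|\cH\zeta\|_{H^{-1}(\Sigma)}+e_k\|\zeta\|_{L^2(\Sigma)} .
\end{equation}
Apply this to $\varphi\cos kx$ and use $\varphi''=V\varphi$. We find that $\varphi$ and $\varphi'$ are $\cO_*(e_k)$ on $\Sigma_b$. This proves \eqref{quasi}, because $(-\partial_y^2+V)\Phi=-2\chi'\varphi'-\chi''\varphi$.

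The bound on $A$ follows from $\av{\varphi^2}\gtrsim k^{-1/2}$. The wave $r_0=\chi\zeta-\Re(A\varphi e^{\im kx})$ belongs to $H^1_0(\Sigma)$ and is orthogonal to $\varphi e^{\pm\im kx}$. By Lemma \ref{lem:mode}(ii) for the first harmonic, and by $(j^2-1)k^2\ge1$ for the others, $\av{r_0\cH r_0}\ge\|r_0\|^2$. The potential in $\cH$ is $\cO(k^2)$, so $\|r_0\|_{H^1}^2\lesssim k^2\av{r_0\cH r_0}$. Hence
\[
\|r_0\|_{H^1}\preceq\|\cH r_0\|_{H^{-1}(\Sigma)}=\|\chi\cH\zeta-2\chi'\zeta_y-\chi''\zeta\|_{H^{-1}(\Sigma)} .
\]
By \eqref{barrier}, this is bounded by the right side of \eqref{elliptic}. On $|y|\le\frac14$ the function in \eqref{elliptic} equals $r_0$. On $\Sigma_b$ we estimate its two terms separately, by \eqref{barrier} and by the smallness of $\varphi$ and $\varphi'$.
\end{proof}

\subsection{The choice of the force}

A zonal current $\bar u$ will shift the frequency of the wave by an amount proportional to $\av{\bar uS}$, where
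\[
S=\Omega\eta+(\Phi\eta)'' .
\]
Let $\Theta$ be the mean-zero periodic solution of $\Theta'''=S-\av S$. Then $\Theta'$ is even and $\|\Theta\|_{C^3}\preceq1$. We choose a force that excites the wave with strength $\rho$ and couples it to the mean flow with the much larger strength $K^2\rho$.

\begin{Lemma}\label{lem:force}
For large $k$ there is a real trigonometric polynomial $F_1$ of degree at most $k+1$ such that
\begin{equation}\label{moments}
\av{F_1\eta}=\rho,\qquad\av{\Theta'F_1\eta}=-K^2\rho .
\end{equation}
Its coefficients have absolute sum $\cO_*(K^2\rho)$, and $F_1=\cO_*(e_kK^2\rho)$ on $\frac14\le|y|\le\pi$.
\end{Lemma}

\begin{proof}
Let $n=\lfloor k\rfloor$, $E_0=\cos^{2n}(y/2)$ and $E_1=(1-\cos y)E_0$. The coefficients of $E_0$ and $E_1$ have absolute sums at most $2$. On $[-\pi,\pi]$ we have $E_0\le e^{-ny^2/4}$, so both functions are $\cO(e_k)$ for $|y|\ge\frac14$. We look for $F_1$ in their span. The linear system \eqref{moments} then has entries $\cO_*(1)$ and determinant
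\[
\av{E_0\eta}^2\operatorname{Cov}(1-\cos y,\Theta'),
\]
where the covariance is taken for the probability measure proportional to $E_0\eta\,dy$. By Lemma \ref{lem:mode}(iii), $\av{E_0\eta}\gtrsim k^{-1/2}$. It suffices to show that the covariance has a positive lower limit as $k\to\infty$.

Put $y=s/\sqrt k$. By Lemma \ref{lem:mode}, the functions $\varphi(s/\sqrt k)$ are even, bounded by $1$, and have locally bounded second derivatives. So every sequence $k\to\infty$ has a subsequence along which $\eta(s/\sqrt k)$ converges locally uniformly to an even continuous function $\eta_\infty\ge0$ with $\eta_\infty(0)=1$. Also $E_0\to e^{-s^2/4}$ and $k(1-\cos y)\to s^2/2$. By the definition of $\Theta$,
\[
\Theta'(y)-\Theta'(0)=\Phi\eta(y)-1+\int_0^y\!\!\int_0^{y'}\big(\Omega\eta-\av{\Omega\eta}\big).
\]
By \eqref{quasi}, $k^{-2}\Omega\eta=\eta^2+\cO(1/k)$, and we know that $\av{\eta^2}\to0$. Therefore
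\[
\frac{\Theta'(y)-\Theta'(0)}{k}\longrightarrow T(s):=\int_0^s\!\!\int_0^{s'}\eta_\infty^2,
\]
and the left side is bounded by $C(1+s^2)$. By dominated convergence, the covariance tends to $\operatorname{Cov}(s^2/2,T)$ for the probability measure proportional to $e^{-s^2/4}\eta_\infty\,ds$. Both $s^2/2$ and $T$ are strictly increasing functions of $|s|$, and the measure has a density. The limit is therefore positive.
\end{proof}

We now introduce a detuning parameter $\tau$ and consider the family of forces
\begin{equation}\label{family}
F=U'''+F_1\cos kx,\qquad U=\frac b\kappa,\qquad\kappa=\kappa_*-\tau,\qquad|\tau|\le\tau_0:=K^3\rho^2 .
\end{equation}
For large $k$ they have the form required in Proposition \ref{prop:multi}, and $\|U\|_{C^3}\le c_1$. From \eqref{range} we record that
\begin{equation}\label{sizes}
K^3\rho\le1,\qquad\mu\le\tau_0\le\rho,\qquad e_k\le\rho^2 .
\end{equation}

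\subsection{The amplitude equation}

Define
\[
\Gamma=\av{\Omega\,(k^2-\partial_y^2)\eta},\qquad
\Delta_\tau=\frac{k\tau\av{\Phi\eta}}{\mu(\kappa_*-\tau)},\qquad
J=\tfrac12k\kappa_*K .
\]
These are the damping, the detuning and the feedback coefficient of the wave. By \eqref{quasi} and an integration by parts,
\[
\Gamma=\av{(\kappa_*-b'')(k^2\eta^2+\eta'^2)}+\tfrac12\av{b''''\eta^2}+\cO_*(e_k).
\]
Since $\av{\eta^2}\gtrsim k^{-1/2}$, we have $1\lesssim\Gamma\preceq1$. The function $\tau\mapsto\Delta_\tau$ is strictly increasing and vanishes at $0$. Since $\av{\Phi\eta}\gtrsim k^{-1/2}$, we also have $K^2\preceq|\Delta_{\pm\tau_0}|$.

\begin{Lemma}\label{lem:amplitude}
Let $w=-U'+\omega$ be any steady state of \eqref{NS1}, \eqref{family} with period $2\pi/k$ in $x$. Let $A$ be the number that Lemma \ref{lem:elliptic} associates with the wave $\tilde\psi$, and put $a=A/\rho$. Then
\begin{equation}\label{amplitude}
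\big(\Gamma+\im\Delta_\tau+\im J\Re a\big)\,a=1+\cO_*(1/K).
\end{equation}
\end{Lemma}

\begin{proof}
Write
\[
X=\|\nabla\omega\|,\qquad\psi_A=\Re(A\Phi e^{\im kx}),\qquad r=\tilde\psi-\psi_A,\qquad R=\|r\|_{H^1(\Sigma')} .
\]
The number $A$ and the $H^2$ norms of $\bar\psi$, $\psi_A$ and $r$ are $\cO_*(X)$. On $\Sigma$ we have $\kappa(U\omega-h\psi)=b\cH\psi+\tau\psi$. So on $\Sigma$ the equation $\cN(\omega)=0$ reads
\begin{equation}\label{steady}
\kappa^{-1}\partial_x(b\cH\psi+\tau\psi)+\bu\cdot\nabla\omega=\mu(\Delta\omega+\tilde F),\qquad\tilde F=F_1\cos kx .
\end{equation}
On the whole torus, \eqref{casimir} holds with $\cS=\mu(\Delta\omega+\tilde F)$.

\smallskip
\emph{Step 1: the size of the solution.} Take the non-zonal part of \eqref{steady} and invert $\partial_x$. Since $\|\bu\cdot\nabla\omega\|\lesssim X^2$, we get
\[
\|\cH\tilde\psi\|_{H^{-1}(\Sigma)}\preceq X^2+(\tau_0+\mu)X+\mu K^2\rho .
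\]
By \eqref{elliptic} and \eqref{sizes},
\begin{equation}\label{R}
R\preceq X^2+\rho X+\rho^2 .
\end{equation}
Next we claim that, for $\Xi=1$ and for $\Xi=\Theta'$,
\begin{equation}\label{work}
\av{\Xi\tilde F\omega/h}=\tfrac12\kappa_*\av{\Xi F_1\eta}\Re A+\cO_*(K^2\rho R+\rho X).
\end{equation}
By Lemma \ref{lem:force}, inserting $\chi$ on the left side costs $\cO_*(e_kK^2\rho X)$. Only $\tilde\omega=\Re(A\Omega e^{\im kx})-\Delta r$ contributes to the average. After one integration by parts, the term $\Delta r$ gives $\cO_*(K^2\rho R)$. The other term gives $\frac12\av{\chi\Xi F_1\Omega/h}\Re A$. By \eqref{quasi} and $h=1-b''/\kappa$, we have $\Omega/h=\kappa_*\eta+\cO_*(\tau_0+e_k)$. We now remove $\chi$ again. Since $(\tau_0+e_k)K^2\le2$, this proves \eqref{work}.

The first identity in \eqref{casimir}, together with \eqref{xi}, gives
\[
\tfrac12X^2\le\av{\xi\tilde F}\le|\av{\tilde F\omega/h}|+C\|F_1\|_{L^\infty}X^2 .
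\]
Using \eqref{work}, \eqref{moments}, \eqref{R} and $K^2\rho\le1/K$, we obtain $X^2\preceq\rho X+\rho^2+X^2/K$. The last term can be absorbed. We conclude that
\begin{equation}\label{XR}
X\preceq\rho,\qquad R\preceq\rho^2 .
\end{equation}

\smallskip
\emph{Step 2: the mean flow.} Let $\bar u=\bar\psi'$ and $z=\av{\bar uS}$. Since $\av{\bar u}=0$ and $\bar\omega=-\bar u'$,
\[
z=\av{\bar u\,\Theta'''}=\av{\omega\,\Theta''}=\av{\Theta\Delta\omega}.
\]
Put $Z=\Theta(y+\xi)-\Theta(y)$. The second identity in \eqref{casimir} and $\av{\Theta\tilde F}=0$ give
\[
z=\av{\nabla Z\cdot\nabla\omega}-\av{Z\tilde F}.
\]
Note that $\mu$ has cancelled. By \eqref{xi}, $\|\nabla Z\|\preceq X$ and $Z-\Theta'\omega/h=\cO_*(\omega^2)$. Hence $z=-\av{\Theta'\tilde F\omega/h}+\cO_*(X^2)$. By \eqref{work}, \eqref{moments} and \eqref{XR},
\begin{equation}\label{z}
z=\tfrac12\kappa_*K^2\rho\,\Re A+\cO_*(\rho^2).
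\end{equation}

\smallskip
\emph{Step 3: projection on the wave.} Multiply \eqref{steady} by $\zeta_*:=2\eta e^{-\im kx}$, which is supported in $\Sigma'$, and average. By \eqref{quasi} and \eqref{moments}, the linear terms are
\begin{align*}
\av{\zeta_*\,\kappa^{-1}\partial_x(b\cH\psi+\tau\psi)}&=\im\mu\Delta_\tau A+\cO_*(e_kX+\tau_0R),\\
\av{\zeta_*\,\mu(\Delta\omega+\tilde F)}&=-\mu\Gamma A+\mu\rho+\cO_*(\mu R).
\end{align*}
In the nonlinear term we insert $\psi=\bar\psi+\psi_A+r$. For two stream functions $\psi^1,\psi^2$, with velocities $\bu^j$ and vorticities $\omega^j$,
\[
\av{\zeta_*\,\bu^1\cdot\nabla\omega^2}=-\av{\omega^2\,\bu^1\cdot\nabla\zeta_*}=-\av{\nabla\psi^2\cdot\nabla(\bu^1\cdot\nabla\zeta_*)} .
\]
So either factor can be measured in $H^1(\Sigma')$ and the other in $H^2$. All terms containing $r$ are therefore $\cO_*(XR)$. The interaction of $\bar\psi$ with itself vanishes, and that of $\psi_A$ with itself has no first harmonic in $x$. The remaining terms add up to $\partial_x(-\bar u\Delta\psi_A+\bar u''\psi_A)$. They contribute
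\[
\im kA\,\av{(\bar u\Omega+\bar u''\Phi)\eta}=\im kzA .
\]
By \eqref{sizes} and \eqref{XR}, all the errors are $\cO_*(\rho^3)$. Thus
\[
(\mu\Gamma+\im\mu\Delta_\tau+\im kz)A=\mu\rho+\cO_*(\rho^3).
\]
Inserting \eqref{z} and dividing by $\mu\rho=K\rho^3$ gives \eqref{amplitude}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:multi}}

Steady states exist for every $\tau$, as noted in Section \ref{sec:general}. Suppose that the steady state is unique for every $\tau\in[-\tau_0,\tau_0]$. The force is invariant under $x\mapsto x+2\pi/k$, so the steady state is invariant too, and Lemma \ref{lem:amplitude} applies to it. For fixed $\mu$ the steady states are bounded in $H^2$, uniformly in $\tau$. By compactness and uniqueness they depend continuously on $\tau$ in $H^1$. Hence the functions $a(\tau)$ and
\[
d(\tau):=\Delta_\tau+J\Re a(\tau)
\]
are continuous. For large $k$, \eqref{amplitude} gives
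\begin{equation}\label{circle}
\big|(\Gamma+\im d(\tau))\,a(\tau)-1\big|\le0.1 .
\end{equation}

In particular $|a|\le1.1/\Gamma$, so $J\Re a\preceq K$. Since $K^2\preceq|\Delta_{\pm\tau_0}|$ and $\Gamma\preceq1$, we have $d(-\tau_0)<-10\Gamma$ and $d(\tau_0)>0$. By continuity there are $\tau_1<\tau_2$ with
\[
d(\tau_1)=-10\Gamma,\qquad d(\tau_2)=0 .
\]
Now \eqref{circle} gives $|a(\tau_1)|\le0.11/\Gamma$ and $\Re a(\tau_2)\ge0.9/\Gamma$. Therefore
\[
\Delta_{\tau_1}\ge-10\Gamma-0.11\,J/\Gamma,\qquad\Delta_{\tau_2}\le-0.9\,J/\Gamma .
\]
As $\Gamma^2/J=\cO_*(1/K)$, it follows that $\Delta_{\tau_1}>\Delta_{\tau_2}$ for large $k$. This contradicts the monotonicity of $\Delta_\tau$. So for some $\tau$ there are at least two steady states. \qed

\section{The Kolmogorov Flow and the Critical Rotation}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:kuo}}

Let $k=\alpha$, $\beta\ge1$, $U=\sin y$ and $h=\beta+\sin y\ge0$. Here all functions depend on $y$ only and are complex valued. We write $D_k=\partial_y^2-k^2$ and $\psi=-D_k^{-1}\omega$. A mode $e^{\im k(x-ct)}\omega(y)$, with eigenvalue $\lambda=-\im kc$, solves the linearized equation if and only if
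\begin{equation}\label{OS}
(U-c+\im\nu k^{-1}D_k)\,\omega=h\psi .
\end{equation}
We have $U\omega-h\psi=U(\omega-\psi)-\beta\psi$. Taking the $L^2$ inner product of \eqref{OS} with $\omega-\psi$, and then the imaginary part, gives the energy--enstrophy identity
\begin{equation}\label{EZ}
\cZ(\omega)\,\Re\lambda=-\nu\,\cD(\omega),
\end{equation}
where
\[
\cZ(\omega)=(\omega,\omega-\psi)_{L^2},\qquad\cD(\omega)=\|\omega'\|^2-(1-k^2)\|\omega\|^2 .
\]
We look for an inviscid Rossby wave on which $\cZ$ and $\cD$ have opposite signs.

\smallskip
\emph{Step 1: the inviscid wave.} For $\varrho>0$, let $\mathcal E(\varrho)$ be the lowest eigenvalue of $-\partial_y^2+\varrho/(h+\varrho)$ on $\TT$. It is continuous in $(\beta,\varrho)$ and strictly increasing in $\varrho$. It lies between $\min\varrho/(h+\varrho)$ and $\av{\varrho/(h+\varrho)}$. So it tends to $0$ as $\varrho\to0$, and its limit as $\varrho\to\infty$ is $1$. Hence $\mathcal E(\varrho)=1-k^2$ for a unique $\varrho$, which depends continuously on $\beta$. Let $\psi_0>0$ be the ground state, and put
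\[
\omega_0=-D_k\psi_0=\frac{h\psi_0}{h+\varrho},\qquad c_*=-\beta-\varrho<-1 .
\]
Since $U-c_*=h+\varrho$, the solutions of \eqref{OS} with $\nu=0$ and $c=c_*$ are exactly the multiples of $\omega_0$. We normalize $\|\omega_0\|=1$. Then
\[
\cZ(\omega_0)=-\varrho\,\av{h\psi_0^2/(h+\varrho)^2}<0 .
\]
If $\beta=1$, then $\omega_0$ vanishes at $y=-\pi/2$. The Dirichlet Poincar\'e inequality on an interval of length $2\pi$ gives $\cD(\omega_0)\ge\frac14-(1-k^2)>0$. Since $\omega_0$ depends continuously on $\beta$ in $H^1$, there is $\beta_\alpha>1$ such that $\cD(\omega_0)>0$ for $\beta\in[1,\beta_\alpha]$. Fix such a $\beta$.

\smallskip
\emph{Step 2: the effect of viscosity.} For $\Re c<-1$ and $\nu\ge0$, the operator $U-c+\im\nu k^{-1}D_k$ has real part at least $-1-\Re c>0$. Its inverse on $L^2$ is thus bounded uniformly in $\nu$. Equation \eqref{OS} is equivalent to $\omega=\cK_\nu(c)\omega$, where
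\[
\cK_\nu(c)=(U-c+\im\nu k^{-1}D_k)^{-1}h\,(-D_k)^{-1}
\]
is compact and analytic in $c$. The resolvent identity gives
\[
\cK_\nu(c)-\cK_0(c)=-\im\nu k^{-1}(U-c+\im\nu k^{-1}D_k)^{-1}D_k\cK_0(c).
\]
As $\cK_0(c)$ maps $L^2$ to $H^2$, this difference is $\cO(\nu)$ in norm, locally uniformly in $c$.

The operator $1-\cK_0(c)$ is invertible when $\Re c$ is very negative. By the analytic Fredholm theorem it is invertible on every sufficiently small circle around $c_*$. Fix such a circle. For small $\nu$, the inverse of $1-\cK_\nu(c)$ exists and is uniformly bounded on it. If this inverse existed in the whole disk along a sequence $\nu\to0$, the maximum principle would bound it at $c_*$. Then $1-\cK_0(c_*)$ would be invertible, which is false. Hence, for all small $\nu$, \eqref{OS} has solutions $(c_\nu,\omega_\nu)$ with $\|\omega_\nu\|=1$ and $c_\nu\to c_*$.

We have $\omega_\nu=\cK_0(c_*)\omega_\nu+o(1)$ in $L^2$. By compactness, $\omega_\nu\to\omega_0$ in $L^2$ after multiplication by constants of modulus one. Thus $\cZ(\omega_\nu)\to\cZ(\omega_0)<0$, and $\liminf\cD(\omega_\nu)\ge\cD(\omega_0)>0$ by lower semicontinuity. Now \eqref{EZ} gives $\Re\lambda\ge c_\beta\nu$. \qed

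\subsection{Proof of Theorem \ref{thm:main}}

Write $B=\beta/\nu$.

\smallskip
\emph{Upper bounds.} Suppose that $\|f\|_m\le G\nu^2$. In \eqref{NS1} we then have $\mu=1/B$ and $\|F\|_m\le\delta:=G/B$. Proposition \ref{prop:upper} applies if
\[
G\le c_3B\qquad\text{and}\qquad G\le c_3\,m\Big(\tfrac12\sqrt{B/G}\Big).
\]
For zonal $f$ only the first condition is needed. For large $G$, both conditions hold when $B\ge CG(\log G)^{2/\gamma}$ in case (ii), for any $\sigma>0$, and when $B\ge CG^{1+2/s}$ in case (iii). Returning to the original time variable gives the stated decay estimate, which implies that the flow is laminar.

\smallskip
\emph{Lower bound in \emph{(i)}.} Choose positive integers $j,n$ with $\sqrt3/2<\alpha j/n<1$. Take $\beta=1$, $U=n^{-2}\sin ny$ and $f=\nu U'''$. The substitution $w(x,y,t)=n^{-1}w'(nx,ny,t/n)$ transforms this shear flow into the Kolmogorov flow with $\beta=1$ and viscosity $n^3\nu$. It transforms the wavenumber $\alpha j$ into $\alpha j/n$. By Theorem \ref{thm:kuo}, the shear flow is linearly unstable on $\TT_\alpha\times\TT$ for all small $\nu$. Its unstable manifold is then nontrivial and lies in the global attractor \cite[Chapter VII]{Temam}, so the flow is not laminar. Here $B=1/\nu$ and $\|f\|_m/\nu^2=n\,m(n)B$. Hence $B_m^{\rm zon}(G)\gtrsim G$ for all large $G$.

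\smallskip
\emph{Lower bounds in \emph{(ii)} and \emph{(iii)}.} Put $\sigma_0=c_0/5$. Given a large number $B$, let $k$ be the largest positive element of $\alpha\ZZ$ such that
\begin{equation}\label{choosek}
k^4K^5\,m(2k)^2\le B,\qquad K=k^N .
\end{equation}
Then $k\asymp(\log B)^{1/\gamma}$ in case (ii), and $k\asymp B^{1/(2s+5N+4)}$ in case (iii). In both cases $m(2k)^2\lesssim e^{4c_0k/5}$. The maximality of $k$ therefore gives $BK\le e^{c_0k}$ for large $B$. Set
\[
\mu=1/B,\qquad\rho=(BK)^{-1/2}.
\]
Then \eqref{range} holds, and \eqref{choosek} says that $K^3\rho\,m(2k)\le k^{-2}$. The force $F$ given by Proposition \ref{prop:multi} has Fourier support in $|p|\le2k$, and so $\|F\|_m\lesssim k^{-2}$. The triple $(\nu,\beta,f)=(\mu,1,\mu F)$ has two steady states, so it is not laminar. It satisfies $\beta/\nu=B$ and
\[
\frac{\|f\|_m}{\nu^2}\lesssim\frac B{k^2}\asymp
\begin{cases}
B\,(\log B)^{-2/\gamma}&\text{in case (ii)},\\[2pt]
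B^{1-1/(s+s_0+1)}&\text{in case (iii)},
\end{cases}
\]
where $s_0=\frac52N+1$. Given a large $G$, take $B=cG(\log G)^{2/\gamma}$ in case (ii) and $B=cG^{1+1/(s+s_0)}$ in case (iii). If $c$ is small, then $\|f\|_m\le G\nu^2$, and hence $B_m(G)\ge B$. This completes the proof. \qed

\end{document}
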